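# The real Ginibre ensemble with a prescribed number of real eigenvalues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forrester and Mays found the correlation kernel of the real Ginibre ensemble of odd size $N$, summed over the number $k$ of real eigenvalues. We solve the ensemble without summing over $k$, for both parities of $N$ and every elliptic deformation. For $k\asymp\sqrt N$ we obtain a new one-parameter family of Pfaffian scaling limits. For $k\sim\alpha N$ we find the limiting spectrum and the large deviation rate of $k$ in closed form, in terms of theta functions. This solves the equilibrium problem of García del Molino, Pakdaman, Touboul and Wainrib.

## 1. Setting and previous results

Fix $\tau\in(-1,1)$ and put
$$a=\tfrac{1+\tau}2,\qquad b=\tfrac{1-\tau}2,\qquad c=a/b,\qquad N=2n+\epsilon,\quad \epsilon\in\{0,1\}.$$
Let $M$ be an $N\times N$ matrix of independent standard real Gaussians, and let
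$$X=\tfrac12(M+M^T)+\tfrac1{2\sqrt c}(M-M^T).$$
This is the real elliptic ensemble. The case $\tau=0$ is the real Ginibre ensemble.

Let $\mathbb H$ be the upper half-plane and $\Delta$ the Vandermonde product. On the event that $X$ has $k$ real eigenvalues $x_i$ and $l=(N-k)/2$ eigenvalues $z_i\in\mathbb H$, their density is [LS, E, FN]
$$\frac{|\Delta(x,z,\bar z)|}{k!\,l!}\prod_{i=1}^k e^{-x_i^2/2}\prod_{i=1}^l 2e^{-\operatorname{Re}z_i^2}\operatorname{erfc}\Big(\frac{\operatorname{Im}z_i}{\sqrt b}\Big),\tag{1}$$
up to a constant independent of $k$. Let $Z_{N,k}$ be the integral of (1). Write $k=2j+\epsilon$ and set
$$Z_N(\zeta)=\sum_j\zeta^jZ_{N,2j+\epsilon},\qquad p_{N,k}=Z_{N,k}/Z_N(1).$$

We regard the spectrum as a point process on $\mathbb R\sqcup\mathbb H$. Let $\rho_r^{N,k}$ be its $r$-point correlation function given $k$. Let $\rho_r^{N}(\cdot\,;\zeta)$ be the correlation function when the law is reweighted by $\zeta^j$, where $\zeta>0$. Correlation functions are always evaluated at distinct points.

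**Known correlation functions.** For $\zeta=1$ and $\tau=0$, explicit Pfaffian kernels are due to Forrester–Nagao and Borodin–Sinclair for even $N$ (see [BS]). For odd $N$ they are due to Sommers–Wieczorek [SW] and Forrester–Mays [FM, Theorem 4.2]. The elliptic case with $\zeta=1$ is treated in [FN]. For general weights, [BS, S2] give a Pfaffian structure in terms of skew-orthogonal polynomials that still have to be found. Akemann and Kanzieper [AK] found the joint density of all non-real eigenvalues given $k$, and expressed the correlations for $k=0$ through such polynomials.

**Known asymptotics at given $k$.** The extreme cases of very small $k$ and of $k=N-O(1)$ are treated in [KPTTZ, BMS] and [AK, ABL] respectively.

For $k\asymp\sqrt N$, Byun, Jalowy, Lee and Schehr [BJLS] found the asymptotics of $\log p_{N,k}$ for even $N$, and left odd $N$ open.

For $k\sim\alpha N$ and $\tau=0$, [GPTW] characterised the rate and the limiting spectrum by a variational problem, which they studied qualitatively and numerically. The analogous problem for the spherical ensemble is solved in [F2]. As [BJLS] point out, no closed form was available for the Ginibre ensemble.

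## 2. New results

Put
$$\omega(p)=\zeta-1+e^{bp^2},\qquad W(p)=e^{-p^2}\omega(p),\qquad \mathcal M_N=\{\epsilon,\epsilon+2,\dots,N-2\}.$$
Let $P_m$ be the monic orthogonal polynomials for the weight $W$ on $\mathbb R$, with squared norms $h_m$. Define
$$Q_m(z)=\frac{i^{-m}}{\sqrt{2\pi}}\int_{\mathbb R}P_m(p)e^{-p^2/2+ipz}\,dp .\tag{2}$$
This is $e^{-z^2/2}$ times a real monic polynomial of degree $m$ and parity $m$.

For $F\in\mathcal V=e^{-z^2/2}\mathbb C[z]$, let $F^\sharp$ be the entire extension of $\frac12\int\operatorname{sgn}(x-y)F(y)\,dy$. Write $\int F$ for the integral over $\mathbb R$, and $(f\wedge g)(s,t)=f(s)g(t)-g(s)f(t)$. Set
$$J_N=\sum_{m\in\mathcal M_N}\frac{Q_m\wedge Q_m^\sharp}{2h_m}+\frac{1\wedge Q_{N-1}^\sharp}{2\zeta\int Q_{N-1}},\tag{3}$$
where the last term is present only for odd $N$.

For an entire function $H$, define
$$A_sH=H'(s),\qquad B_sH=\begin{cases}-2\zeta H(s),&s\in\mathbb R,\\ 2i\operatorname{erfc}(\operatorname{Im}s/\sqrt b)\,H'(\bar s),&s\in\mathbb H.\end{cases}$$
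Let $e(s,t)=\zeta\operatorname{sgn}(s-t)$ if $s,t\in\mathbb R$, and $e(s,t)=0$ otherwise. Put
$$K[J](s,t)=\begin{pmatrix}A_sA_tJ&A_sB_tJ\\ B_sA_tJ&B_sB_tJ+e(s,t)\end{pmatrix},$$
where the two functionals act on the first and second variable of $J$ respectively.

**Theorem 1 (exact solution).** For all $N\ge1$ and $\zeta>0$,
$$\rho_r^N(s_1,\dots,s_r;\zeta)=\operatorname{Pf}\big[K[J_N](s_i,s_l)\big]_{i,l=1}^r,\qquad Z_N(\zeta)=(2\pi)^{\epsilon/2}\prod_{m\in\mathcal M_N}2h_m .$$
The function $Z_{N,k}\,\rho_r^{N,k}$ is the coefficient of $\zeta^j$ in the product of these two expressions. Moreover,
$$Z_{N,k}=\frac{(2\pi)^{\epsilon/2}2^n}{j!\,(n-j)!}\int_{\mathbb R_+^n}\Delta(y)^2\prod_{i=1}^n y_i^{\epsilon-1/2}\prod_{i\le j}e^{-y_i}\prod_{i>j}(e^{-ay_i}-e^{-y_i})\,dy.\tag{4}$$

Thus $j$ is distributed as the number of survivors when the points $y_i$ of the Laguerre unitary ensemble with weight $y^{\epsilon-1/2}e^{-ay}$ are kept independently with probabilities $e^{-by_i}$.

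For $\zeta=1$ and $\tau=0$ we have $Q_m=z^me^{-z^2/2}$ and $h_m=\sqrt{2\pi}\,m!$. For odd $N$, this special case is the Forrester–Mays theorem, written in a different basis.

**Theorem 2 (local limits).** Let
$$J_\infty(s,t)=\frac1{4\pi}\int_{\mathbb R}\frac{\sin p(t-s)}{p\,(\zeta-1+e^{bp^2})}\,dp,\qquad \rho_r^\infty(s_1,\dots,s_r;\zeta)=\operatorname{Pf}\big[K[J_\infty](s_i,s_l)\big].$$
Let $N\to\infty$, with no restriction on parity.

(a) $\rho^N_r(\cdot\,;\zeta)\to\rho_r^\infty(\cdot\,;\zeta)$, locally uniformly in the points and in $\zeta>0$.

(b) Suppose $k/\sqrt N\to\kappa\in(0,\infty)$. Let $\zeta>0$ be the unique solution of
$$\kappa=\frac{2\sqrt{2c}}\pi\int_0^\infty\frac{\zeta\,dx}{\zeta-1+e^{x^2}}.\tag{5}$$
Then $\rho_r^{N,k}\to\rho_r^\infty(\cdot\,;\zeta)$ pointwise, and
$$\frac{\log p_{N,k}}{\sqrt N}\to\frac{\sqrt{2c}}\pi\int_0^\infty\log\big(1+(\zeta-1)e^{-x^2}\big)dx-\frac\kappa2\log\zeta.\tag{6}$$

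At $\zeta=1$, part (a) is the known bulk limit. For even $N$ and $\tau\ge0$, formula (6) is due to [BJLS].

For the last result, let $L>0$. Let $\theta_1,\theta_4$ be the Jacobi theta functions of nome $e^{-2L}$, as in [DLMF, §20.2], and put $Y_i=\theta_i'/\theta_i$. The function
$$\varphi(y)=-iY_4(iy)=2\sum_{m\ge1}\frac{\sinh 2my}{\sinh 2mL}$$
increases from $0$ to $\infty$ on $[0,L)$. Define $\eta$, $\alpha$ and $T$ by
$$\varphi(\eta)=c,\qquad \alpha=\frac{\varphi''(\eta)}{2\varphi'(\eta)}-c,\qquad T(v)=\frac{\varphi''(\eta)}{b\varphi'(\eta)\big(\varphi'(\eta)-Y_4'(v)\big)}.\tag{7}$$
Put $T_1=T(\frac\pi2+iL)$, $T_2=T(\frac\pi2)$ and $T_3=T(0)$. We will show that $0<T_1<T_2<T_3$.

Call $p\in\mathbb R$ *inner* if $p^2\le T_1$, and *outer* if $T_2\le p^2\le T_3$. Let $\xi$ be the even continuous function that vanishes at all other $p$ and satisfies, for $0<u<\pi/2$,
$$\xi(p)=b|p|Y_1(u)\ \text{ if }p^2=T(u+iL),\qquad \xi(p)=b|p|Y_4(u)\ \text{ if }p^2=T(u).$$
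Let $\mu_*$ be the image of the measure $\frac1{2\pi}\mathbf 1_{|x|<\xi(p)}\,dx\,dp$ under the map sending $(x,p)$ to $x$ for inner $p$, and to $x-ibp$ for outer $p$.

**Theorem 3 (a positive fraction of real eigenvalues).** The map $L\mapsto\alpha$ is an increasing bijection from $(0,\infty)$ to $(0,1)$. If $k/N\to\alpha\in(0,1)$ with $k\equiv N\pmod 2$, then
$$\boxed{\;-\lim_{N\to\infty}\frac{\log p_{N,k}}{N^2}=\frac{\alpha^2L}2-\alpha\eta+\frac14\log\frac{\varphi'(\eta)\,|\theta_1(2i\eta)|}{2c\,\theta_1'(0)}\;}\tag{8}$$
Conditionally on $k$, the empirical spectral measure of $X/\sqrt N$ converges weakly in probability to $\mu_*$.

In particular, the non-real eigenvalues fill, with density $1/(2\pi b)$, the domain bounded by the curve
$$b\sqrt{T(u)}\,\big(Y_4(u)+i\big),\qquad |u|\le\pi/2,$$
and its complex conjugate. For every $\alpha\in(0,1)$ these domains lie at the positive distance $b\sqrt{T_2}$ from the real axis.

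## 3. Proof of Theorem 1

### 3.1 Reduction to linear algebra

This step adapts the standard argument of [TW, BS, S2].

Let $F_1,\dots,F_N$ be $e^{-z^2/2}$ times monic polynomials of degrees $0,\dots,N-1$. For odd $N$, adjoin a formal vector $F_{N+1}=\delta$ and set $\delta^\sharp=-1/(2\zeta)$. This vector plays the role of the eigenvalue at infinity in [FM].

For a bounded function $u$ on $\mathbb R\sqcup\mathbb H$, define a skew form by $\langle F,\delta\rangle_u=\int uF$ and
$$\begin{aligned}\langle F,G\rangle_u={}&\zeta\iint u(x)u(y)\operatorname{sgn}(y-x)F(x)G(y)\,dx\,dy\\&+2i\int_{\mathbb H}u(z)\operatorname{erfc}\Big(\frac{\operatorname{Im}z}{\sqrt b}\Big)\big(F(z)G(\bar z)-F(\bar z)G(z)\big)\,d^2z .\end{aligned}$$
The de Bruijn–Sinclair formula [S1, S2] holds for general weights. With the real weight in (1) multiplied by $\sqrt\zeta$, it states that
$$Z_N(\zeta)\,\mathbb E_\zeta\prod_s u(s)=\operatorname{Pf}[\langle F_i,F_l\rangle_u]_{i,l=1}^{N+\epsilon},\tag{9}$$
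where the product is over the points of the process.

Drop the subscript when $u=1$. The matrix $\Gamma=[\langle F_i,F_l\rangle]$ is invertible by (9). Put
$$J=-\sum_{i,l}(\Gamma^{-1})_{il}\,F_i^\sharp\otimes F_l^\sharp .$$
This does not depend on the choice of basis of the span of the $F_i$. For a basis consisting of mutually orthogonal pairs $(F,G)$,
$$J=\sum_{(F,G)}\frac{F^\sharp\wedge G^\sharp}{\langle F,G\rangle}.\tag{10}$$

We claim that $\rho_r^N=\operatorname{Pf}K[J]$. Writing $u=1+v$, we have
$$\langle F,G\rangle_u=\langle F,G\rangle+\int v(s)\big(A_sF^\sharp B_sG^\sharp-B_sF^\sharp A_sG^\sharp\big)ds-\iint v(s)v(t)e(s,t)A_sF^\sharp A_tG^\sharp\,ds\,dt.$$
This also holds for $G=\delta$. So the right side of (9) is a polynomial in the measure $v(s)ds$.

After division by $\operatorname{Pf}\Gamma$, its part of degree $r$ is $\frac1{r!}\int\rho^N_r\prod v(s_i)ds_i$. We can therefore find $\rho_r^N$ by replacing $v(s)ds$ with point masses $v_i$ at $s_i$, and taking the coefficient of $v_1\cdots v_r$.

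Let $\mathsf v=\operatorname{diag}(v_i)$ and $\mathsf e=[e(s_i,s_l)]$. Let $R$ be the matrix with rows $(A_{s_i}F_l^\sharp)_l$, followed by rows $(B_{s_i}F_l^\sharp)_l$. The matrix in (9) becomes $\Gamma+R^TCR$, where
$$C=\begin{pmatrix}-\mathsf{vev}&\mathsf v\\-\mathsf v&0\end{pmatrix},\qquad -C^{-1}=\begin{pmatrix}0&\mathsf v^{-1}\\-\mathsf v^{-1}&\mathsf e\end{pmatrix}.$$
Sylvester's identity and the minor expansion of a Pfaffian give
$$\frac{\det(\Gamma+R^TCR)}{\det\Gamma}=\det C\,\det(-C^{-1}-R\Gamma^{-1}R^T)=\Big(\sum_{I\subset\{1,\dots,r\}}\prod_{i\in I}v_i\ \operatorname{Pf}[K[J](s_i,s_l)]_{i,l\in I}\Big)^2.$$
Take square roots and fix the sign at $\mathsf v=0$. This proves the claim.

### 3.2 The skew form is a Fourier multiplier

Write $F(x)=(2\pi)^{-1/2}\int\hat F(p)e^{ipx}dp$. The device of inserting a derivative to turn a skew form into a symmetric one is familiar from [AFNM].

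**Lemma 4.** For $F,G\in\mathcal V$,
$$\langle F,-G'\rangle=2\int\hat F(p)\hat G(-p)\,\omega(p)\,dp .$$
Also, $\langle F,G\rangle=0$ if $F$ and $G$ have the same parity.

*Proof.* The double integral over $\mathbb R^2$ equals $2\zeta\int FG=2\zeta\int\hat F(p)\hat G(-p)dp$.

For the integral over $\mathbb H$, Plancherel's theorem gives, for real $y$,
$$-\int F(x+iy)G'(x-iy)\,dx=\int ip\,e^{-2py}\hat F(p)\hat G(-p)\,dp .$$
So that integral contributes the multiplier
$$\int_0^\infty4p\sinh(2py)\operatorname{erfc}(y/\sqrt b)\,dy=-2+\frac4{\sqrt{\pi b}}\int_0^\infty\cosh(2py)e^{-y^2/b}dy=2(e^{bp^2}-1).$$
Fubini's theorem applies because $b<1$ and $\hat F(p)\hat G(-p)$ is a polynomial times $e^{-p^2}$.

The last assertion follows from the substitution $z\mapsto-\bar z$ in both integrals. ∎

By (2) and Lemma 4, $\langle Q_m,-Q_l'\rangle=2h_m\delta_{ml}$. Hence the pairs $(Q_m,-Q_m')$ with $m\in\mathcal M_N$ are mutually orthogonal. Their polynomial factors are monic, of degrees $\epsilon,\dots,N-1$.

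For even $N$, formulas (10) and (9) now give $J=J_N$ and the formula for $Z_N$.

Let $N$ be odd. All members of these pairs have integral zero, so they are orthogonal to $\delta$. Take $F_1=e^{-z^2/2}$ and expand $\operatorname{Pf}\Gamma$ along its last column. This gives the formula for $Z_N$.

The function $Q_{N-1}$ is orthogonal to $Q_l'$ for all $l\le N-2$. These derivatives span all functions of integral zero in $\operatorname{span}(F_1,\dots,F_N)$. Also $\int Q_{N-1}=\pm\sqrt{2\pi}P_{N-1}(0)\neq0$, because $P_{N-1}$ is even and has simple zeros. Thus $(Q_{N-1},\delta)$ completes a basis of orthogonal pairs, and again $J=J_N$.

The statement about coefficients follows from the definitions. Finally, Heine's formula in the variable $y=p^2$ gives
$$\prod_{m\in\mathcal M_N}h_m=\frac1{n!}\int_{\mathbb R_+^n}\Delta(y)^2\prod_i y_i^{\epsilon-1/2}\big(\zeta e^{-y_i}+e^{-ay_i}-e^{-y_i}\big)\,dy .$$
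Taking the coefficient of $\zeta^j$ gives (4). ∎

## 4. Proof of Theorem 2

All estimates below are locally uniform in $\zeta$ and in the points. The constant $C$ may change from line to line.

Let $\|\cdot\|$ be the norm of $L^2(e^{-ap^2}dp)$. It is equivalent to the norm of $L^2(W)$, since $We^{ap^2}$ lies between $1$ and $\zeta$. For a polynomial $P$ of degree at most $m$, where $m\ge1$,
$$|P(0)|+\|pP\|+\|(P-P(0))/p\|\le Cm^C\|P\|.\tag{11}$$
Indeed, by the Hermite recurrences, differentiation and multiplication by $p$ have norm $O(\sqrt m)$ on such polynomials. Sobolev's inequality then bounds $P$ and $P'$ on $[-1,1]$.

### 4.1 Part (a)

By (2), $i^m\sqrt{2\pi}\,Q_m(z)/\sqrt{h_m}$ is the $m$-th coefficient of $f_z=e^{ipz+p^2/2}/\omega$ in the orthonormal system $P_m/\sqrt{h_m}$ of $L^2(W)$.

The function $f_ze^{-ap^2/2}=e^{ipz+bp^2/2}/\omega$ is a Schwartz function, so its Hermite coefficients decay faster than every power. By equivalence of norms, so does the $L^2(W)$-distance from $f_z$ to the polynomials of degree less than $m$. Hence
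$$Q_m(z)/\sqrt{h_m}=O(m^{-D})\quad\text{for every }D.\tag{12}$$
Parseval's identity for the even parts of $f_s$ and $f_t$ gives
$$\sum_{m\text{ even}}\frac{Q_m(s)Q_m(t)}{h_m}=\frac1{2\pi}\int\frac{\cos ps\,\cos pt}{\omega(p)}\,dp.$$
For even $m$ we have $Q_m^\sharp(z)=\int_0^zQ_m$. Therefore $J_N\to J_\infty$ along even $N$.

For odd $N$, apply (10) with the pairs used for $N-1$, together with the pair
$$(Q_{N-1},\tilde\delta),\qquad\tilde\delta=\delta+\sum_{m\in\mathcal M_{N-1}}\frac{\int Q_m}{2h_m}\,Q_m'.$$
These pairs are mutually orthogonal, so
$$J_N-J_{N-1}=\frac{Q_{N-1}^\sharp\wedge\tilde\delta^\sharp}{\int Q_{N-1}}.$$
By (11) and (12), $\tilde\delta^\sharp=O(1)$. For even $m\ge2$, orthogonality gives
$$h_m=\int P_m\frac{P_{m+1}}p\,W=P_m(0)\int\frac{P_{m+1}}p\,W .$$
Since $h_{m+1}\le\int p^2P_m^2W$, inequality (11) bounds the last integral by $Cm^C\sqrt{h_m}$. Thus $|\int Q_m|\ge\sqrt{h_m}/(Cm^C)$, and (12) shows that $J_N-J_{N-1}\to0$.

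Locally uniform convergence of entire functions implies convergence of their derivatives. This proves (a).

### 4.2 The law of $k$

On $\operatorname{span}\{p^m:m\in\mathcal M_N\}$, choose a real basis $e_1,\dots,e_n$ that is orthonormal for $e^{-ap^2}$ and satisfies $\int e_ie_le^{-p^2}=\lambda_i\delta_{il}$. Order it so that $1>\lambda_1\ge\dots\ge\lambda_n>0$. Since $\prod h_m$ is a Gram determinant, Theorem 1 gives
$$Z_N(\zeta)/Z_N(1)=\prod_i d_i(\zeta),\qquad d_i(\zeta)=1+(\zeta-1)\lambda_i.$$
So under the reweighted law, $j$ is distributed as a sum of independent Bernoulli variables with means $\zeta\lambda_i/d_i(\zeta)$. For even $N$, such a factorisation is used in [KPTTZ, BMS, F1].

**Lemma 5.** If $f$ is Lipschitz on $[0,1]$ and $f(0)=0$, then
$$N^{-1/2}\sum_if(\lambda_i)\to\frac{\sqrt{2c}}\pi\int_0^\infty f(e^{-x^2})\,dx.$$

*Proof.* Put $x=\sqrt a\,p$. The $\lambda_i$ are the eigenvalues of the compression of $e^{-x^2/c}$ to the span of the Hermite functions $\psi_m$, $m\in\mathcal M_N$. The compression of $x^2$ has eigenvalues $x_i^2$, where $x_1<\dots<x_n$ are the positive zeros of $\psi_N$. The min–max principle and Jensen's inequality give $\lambda_i\ge e^{-x_i^2/c}$.

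Apply Sturm comparison to $\psi_N''+(2N+1-x^2)\psi_N=0$. The gaps between zeros are at least $\pi/\sqrt{2N+1}$, and are asymptotic to this value on bounded sets. So the lemma holds with $e^{-x_i^2/c}$ in place of $\lambda_i$. In particular, $\sum e^{-x_i^2/c}\sim\sqrt{cN/(2\pi)}$.

Mehler's formula gives
$$\sum_mu^m\int e^{-x^2/c}\psi_m^2\,dx=\big[(1-u)\big(1-u+(1+u)/c\big)\big]^{-1/2}.$$
The only singularity in $|u|\le1$ is $u=1$, so the coefficients are asymptotic to $\sqrt{c/(2\pi m)}$. Summing over $\mathcal M_N$ gives $\sum\lambda_i\sim\sqrt{cN/(2\pi)}$.

Hence $\sum|\lambda_i-e^{-x_i^2/c}|=o(\sqrt N)$, which proves the lemma. ∎

The right side of (5) increases continuously and strictly from $0$ to $\infty$. Choose $\zeta_N$ so that the Bernoulli sum has mean exactly $j=(k-\epsilon)/2$. By Lemma 5 and monotonicity, $\zeta_N\to\zeta$, and the variance $\sigma^2$ is of order $\sqrt N$. Put
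$$\chi(\vartheta)=e^{-ij\vartheta}\prod_l\frac{d_l(\zeta_Ne^{i\vartheta})}{d_l(\zeta_N)}.$$
Then $|\chi(\vartheta)|\le e^{-\sigma^2(1-\cos\vartheta)}$. The central limit theorem and dominated convergence give
$$\int_{-\pi}^\pi\chi\,d\vartheta\sim\frac{\sqrt{2\pi}}\sigma,\qquad\int_{-\pi}^\pi|\chi|\,d\vartheta=O(1/\sigma).\tag{13}$$
Since $p_{N,k}=\zeta_N^{-j}\prod_l d_l(\zeta_N)\cdot\frac1{2\pi}\int\chi$, Lemma 5 proves (6).

### 4.3 Correlations given $k$

Fix the points $s_1,\dots,s_r$. Let $\rho(w)$ be the rational function that equals $\rho_r^N(s_1,\dots,s_r;w)$ for $w>0$. Coefficient extraction gives
$$\rho_r^{N,k}=\int_{-\pi}^\pi\chi(\vartheta)\rho(\zeta_Ne^{i\vartheta})\,d\vartheta\Big/\int_{-\pi}^\pi\chi(\vartheta)\,d\vartheta.\tag{14}$$

We need a polynomial bound on $\rho$. Define $E_i$ by (2), with $i^{-m}P_m$ replaced by $(\sqrt{-1})^{-\epsilon}e_i$. The pairs $(E_i,-E_i')$ are mutually orthogonal, with skew products $2d_i$.

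For odd $N$, put $E_0=e^{-z^2/2}/\sqrt{2\pi}$ and $\gamma_i=\langle E_i,E_0\rangle$. The remaining orthogonal pair is $\big(E_0+\sum_i\gamma_iE_i'/(2d_i),\ \delta\big)$. Thus (10) gives, for either parity,
$$J_N=\epsilon\,\frac{1\wedge E_0^\sharp}{2\zeta}+\sum_{i=1}^n\frac{E_i\wedge\big(E_i^\sharp-\epsilon\gamma_i/(2\zeta)\big)}{2d_i(\zeta)}.$$
The $E_i$ do not depend on $\zeta$, and $\gamma_i$ is affine in $\zeta$. By Cauchy–Schwarz and (11), the functions $E_i,E_i^\sharp$ and the coefficients of $\gamma_i$ are $O(N^C)$. For odd $N$ this uses Lemma 4 and the fact that $E_i^\sharp\in\mathcal V$ has Fourier transform $-e_i(p)e^{-p^2/2}/p$.

Each summand contributes an antisymmetric matrix of rank at most two to the kernel matrix. The Pfaffian is therefore affine in each $1/d_i$, and
$$\rho(w)=\sum_{|I|\le r}\frac{c_I(w)}{\prod_{i\in I}d_i(w)},\tag{15}$$
where $c_I=O(N^C)$ locally uniformly on $\mathbb C\setminus\{0\}$.

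Cancel the denominators in (15) against factors of $\chi$. This gives $|\chi\rho|\le CN^Ce^{-(\sigma^2-r)(1-\cos\vartheta)}$. So the range $|\vartheta|>N^{-1/8}$ is negligible in (14).

On the disc $|w-\zeta|\le\zeta/2$, the $|d_i|$ are bounded below, so $\rho=O(N^C)$. On its real diameter, $\rho=O(1)$ by part (a). The two-constants theorem on each half-disc gives $\rho=O(1)$ when $|w-\zeta|\le\zeta/4$ and $|\operatorname{Im}w|\le1/\log N$. Cauchy's estimate then gives
$$\rho(\zeta_Ne^{i\vartheta})=\rho(\zeta_N)+O(N^{-1/8}\log N)\qquad(|\vartheta|\le N^{-1/8}).$$
Together with (13), (14) and part (a), this proves (b). ∎

## 5. Proof of Theorem 3

We bound $Z_{N,k}$ below using the one-dimensional integral (4), and above using the planar integral (1). The equilibrium problem for (4) resembles those for truncated linear statistics in [GMT].

Fix $L>0$ and define $\alpha$ by (7). Abbreviate $\varphi'=\varphi'(\eta)$, $\varphi''=\varphi''(\eta)$ and $v_0=i\eta$. For a measure $m$, write
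$$U_m(z)=-\int\log|z-w|\,dm(w),\qquad \mathcal E(m)=\int U_m\,dm.$$

We use the following standard facts [DLMF, Chapters 20 and 23].

- $\theta_1(v+iL)=ie^{L/2-iv}\theta_4(v)$, and the same holds with $1$ and $4$ interchanged. Hence $Y_1(v+iL)=Y_4(v)-i$ and $Y_4(v+iL)=Y_1(v)-i$.
- $Y_1$ and $Y_4$ are odd, positive on $(0,\pi/2)$, and zero at $\pi/2$.
- $Y_4(v)=2\sum_{m\ge1}\sin(2mv)/\sinh(2mL)$ for $|\operatorname{Im}v|<L$.
- $Y_4'(v)+\wp(v-iL)$ is a real constant, where $\wp$ has periods $\pi$ and $2iL$.

### Step 1. A measure on the line

By the last fact, $T$ maps the rectangle $0<\operatorname{Re}v<\pi/2$, $0<\operatorname{Im}v<L$ conformally onto a half-plane. Near $v_0$ we have $T(v)\sim1/(ib\varphi'(v-v_0))$, so this is the lower half-plane.

The segment from $v_0$ to $iL$ is mapped onto the negative axis. Hence the boundary points $iL,\ \frac\pi2+iL,\ \frac\pi2,\ 0,\ v_0$ are mapped to $0<T_1<T_2<T_3<\infty$.

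Define $g$ on the lower half-plane by $g(T(v))=a+ibY_4(v)$. Its boundary values are:

- $1+ibY_1(u)$ at $T(u+iL)\in(0,T_1]$;
- $a+ibY_4(u)$ at $T(u)\in[T_2,T_3]$;
- real on the rest of $\mathbb R\setminus\{0\}$.

Since $Y_4(v_0)=ic$, we have $g(t)\sim1/t$ at infinity. Also $g(t)=O(|t|^{-1/2})$ at $0$. Schwarz reflection and Cauchy's formula give
$$g(t)=\int\frac{d\nu(y)}{t-y},$$
where $\nu$ is a probability measure on $[0,T_1]\cup[T_2,T_3]$ with density $\pi^{-1}\operatorname{Im}g(y-i0)$.

The even measure whose image under $p\mapsto p^2$ is $\nu$ is $\mu=\pi^{-1}\xi(p)\,dp$. Its Cauchy transform is $G(p)=pg(p^2)$. This function is bounded and extends continuously to each closed half-plane. At $p=0$ this holds because $p=\sqrt{T(v)}$ is a local coordinate at $v=iL$, where $Y_4$ has a simple pole. Thus
$$G(p\pm i0)=p\mp i\xi(p)\ \text{ for inner }p,\qquad G(p\pm i0)=ap\mp i\xi(p)\ \text{ for outer }p.\tag{16}$$

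On the real axis off the support of $\nu$, $g$ is decreasing. It falls from $1$ to $a$ on $[T_1,T_2]$, and from $a$ to $0$ on $[T_3,\infty)$. We have $2U_\mu(p)=U_\nu(p^2)$ and $U_\nu'=-\operatorname{Re}g$. Hence there are constants $\ell_1,\ell_2$ such that, for all real $p$,
$$2U_\mu(p)+p^2\ge\ell_1,\qquad 2U_\mu(p)+ap^2\ge\ell_2,\tag{17}$$
with equality for inner and outer $p$ respectively. Taking $p=0$ shows that $\ell_1\ge\ell_2$.

### Step 2. Mass and energy

The two sides of
$$ib\varphi'\,T(v)=Y_1(v-v_0)-Y_1(v+v_0)+2ic$$
are elliptic functions with the same poles and residues. Both vanish at $iL$, so they are equal.

Let $S(t)=tg(t)-\int\log(t-y)\,d\nu(y)$, so that $dS=t\,dg$. By (7),
$$\frac{dS}{dv}=ib\,TY_4'=ib\varphi'T-\frac{i\varphi''}{\varphi'}=Y_1(v-v_0)-Y_1(v+v_0)-2i\alpha.\tag{18}$$

Integration by parts along the top side of the rectangle gives
$$\nu([0,T_1])=-\frac1\pi\operatorname{Im}\int_0^{\pi/2}\big(Y_4(u-v_0)-Y_4(u+v_0)-2i\alpha\big)du=\alpha .$$
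The $Y_4$ terms integrate to zero, since their difference is a series in $\cos2mu$, $m\ge1$. In particular $0<\alpha<1$, and $\mu_*$ is a probability measure with $\mu_*(\mathbb R)=\alpha$.

By (17), $\operatorname{Re}S=\ell_2$ on the bottom side and $\operatorname{Re}S=\ell_1$ on the top side. Integrating (18) gives
$$\operatorname{Re}S=\ell_2+\log\left|\frac{\theta_1(v-v_0)}{\theta_1(v+v_0)}\right|+2\alpha\operatorname{Im}v.$$
On the top side the theta ratio has modulus $e^{-2\eta}$. As $v\to v_0$, we have $\operatorname{Re}S=1-\log|T(v)|+o(1)$. These two facts give
$$\ell_1-\ell_2=2\alpha L-2\eta,\qquad \ell_2=1+\log\frac{b\varphi'\,|\theta_1(2i\eta)|}{\theta_1'(0)}-2\alpha\eta.\tag{19}$$
Put $\bar\ell=\alpha\ell_1+(1-\alpha)\ell_2$ and $\mathcal F=\bar\ell/2+1/4$.

Let $V_0(p)=p^2$ for inner $p$ and $V_0(p)=ap^2$ for outer $p$. Collapse the contour in $\oint pG(p)^2dp=2\pi i$ onto the support. By (16), this gives $\int V_0\,d\mu=\frac12$. By (17), $2\mathcal E(\mu)+\int V_0\,d\mu=\bar\ell$. Therefore
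$$\mathcal E(\mu)+\int V_0\,d\mu=\mathcal F.\tag{20}$$

### Step 3. The potential of $\mu_*$

The support $\Sigma$ of $\mu_*$ is the disjoint union of a real segment and two closed Jordan domains, so its complement is connected. The potential $U_{\mu_*}$ is continuous, since both the linear and the planar density of $\mu_*$ are bounded.

Put $f(p)=-i(p-G(p))$. By (16),
$$f(p\pm i0)=\pm\xi(p)\ \text{ for inner }p,\qquad f(p\pm i0)=\pm\xi(p)-ibp\ \text{ for outer }p.$$
Thus $f$ sends the counterclockwise loop around each outer interval to the counterclockwise boundary of one Jordan domain. It sends the loop around the inner interval onto the segment. Also $f(p)=-ip+O(1/p)$ at infinity.

By the argument principle, the equation $f(p)=z$ has exactly one solution $p(z)\notin\operatorname{supp}\mu$ when $z\notin\Sigma$, and this solution is simple. It has no solution when $z$ is in the interior of $\Sigma$.

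Let $z\notin\Sigma$. Integrate over $x$ in the definition of $\mu_*$, and then integrate by parts. With counterclockwise contours close to the three intervals,
$$\int\frac{d\mu_*(w)}{z-w}=\frac1{2\pi}\oint\log(z-f(p))\,dp=\frac1{2\pi}\oint\frac{pf'(p)}{z-f(p)}\,dp=z+ip(z)=iG(p(z)).$$
For the third equality, the last integrand has residue $-p(z)$ at $p(z)$, and equals $-1-iz/p+O(p^{-2})$ at infinity.

Since $iG\,df=(G-GG')\,dp$, integration gives
$$2U_{\mu_*}(f(p))=2U_\mu(p)+\operatorname{Re}\big(G(p)^2\big).\tag{21}$$
The constant of integration is zero by the behaviour at infinity.

So far (21) is proved when $f(p)\notin\Sigma$. Such $p$ are dense, because $f$ is open and omits the interior of $\Sigma$, while $\partial\Sigma$ is nowhere dense. By continuity, (21) holds on each closed half-plane.

### Step 4. The planar variational problem

Let $V(x+iy)=x^2+cy^2$. We claim that
$$2U_{\mu_*}+V\ge\ell_2\ \text{ on }\mathbb C,\qquad 2U_{\mu_*}+V\ge\ell_1\ \text{ on }\mathbb R,\tag{22}$$
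with equality on the two domains and on the segment respectively.

The function $p-\operatorname{Re}G(p)$ is nondecreasing on $\mathbb R$. This follows from (16) and from $G'<0$ off the support. Since $\operatorname{Re}G$ is the Poisson integral of its boundary values, we get $\operatorname{Re}G'\le1$ in $\mathbb H$.

Write $p=r+is$ and $G=G_1+iG_2$. As $f$ is odd and $U_{\mu_*},V$ are even, we may assume $s\ge0$. Then $z=f(p)=(s-G_2)+i(G_1-r)$, and (21) gives
$$2U_{\mu_*}(z)+V(z)=H(r,s)+G_1^2+c(G_1-r)^2,\qquad H(r,s)=2U_\mu(p)+s^2-2sG_2 .$$
Since $\partial_sU_\mu=G_2$ and $\partial_sG_2=\operatorname{Re}G'$, we have
$$\partial_sH=2s(1-\operatorname{Re}G')\ge0.$$
Hence $H(r,s)\ge2U_\mu(r)$.

Next, $G_1^2+c(G_1-r)^2\ge\frac c{1+c}r^2=ar^2$, with equality when $G_1=ar$. If $z$ is real, then $G_1=r$ and this expression equals $r^2$. Now (17) gives (22) off $\Sigma$, and (16) gives the claimed equalities on $\partial\Sigma$.

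Inside the two domains, the Laplacian of $2U_{\mu_*}+V$ is $-2/b+2+2c=0$. So the equality extends to their interiors, and (22) is proved.

Put $\mathcal I(m)=\mathcal E(m)+\int V\,dm$. Let $m$ be a probability measure with $m(\mathbb R)\ge\alpha$ and $\mathcal I(m)<\infty$. Then
$$\mathcal I(m)-\mathcal I(\mu_*)=\int(2U_{\mu_*}+V)\,d(m-\mu_*)+\mathcal E(m-\mu_*)\ge(\ell_1-\ell_2)(m(\mathbb R)-\alpha)+\mathcal E(m-\mu_*).$$
Logarithmic energy is strictly positive on nonzero signed measures of total mass zero. So $\mu_*$ is the unique minimiser of $\mathcal I$ subject to $m(\mathbb R)\ge\alpha$.

Dilations preserve this constraint, and stationarity under dilation gives $\int V\,d\mu_*=\frac12$. The equalities in (22) give $2\mathcal E(\mu_*)+\int V\,d\mu_*=\bar\ell$. Hence $\mathcal I(\mu_*)=\mathcal F$.

### Step 5. Matching bounds

Let $k/N\to\alpha$, and put $\tilde Z_{N,k}=N^{-N(N-1)/4}Z_{N,k}$.

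*Lower bound.* Replace $y_i$ by $Ny_i$ in (4). This produces exactly the factor $N^{N(N-1)/4}$. Apply Jensen's inequality with independent $y_i$, distributed as $\nu$ conditioned on $[0,T_1]$ for $i\le j$, and on $[T_2,T_3]$ for $i>j$.

Both laws have finite entropy, finite energy and a finite logarithmic moment. On $[T_2,T_3]$ we have $e^{-aNy}-e^{-Ny}\ge\frac12e^{-aNy}$ for large $N$. Using $\mathcal E(\nu)=2\mathcal E(\mu)$ and (20), we obtain
$$\log\tilde Z_{N,k}\ge-n^2\mathcal E(\nu)-Nn\int V_0\,d\mu+o(N^2)=-\tfrac12N^2\mathcal F+o(N^2).\tag{23}$$

*Upper bound.* We use the truncation argument of [BZ], as in [GPTW]. For $R>0$ put
$$\Phi_R(z,w)=\min\big\{R,\ \tfrac12V(z)+\tfrac12V(w)-\log|z-w|\big\},$$
which is bounded and continuous. Let $z_1,\dots,z_N$ be the eigenvalues of $X/\sqrt N$, with empirical measure $m_N$. Since $\operatorname{erfc}(y)\le e^{-y^2}$ for $y\ge0$, the rescaled density (1) is at most
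$$N^{N(N-1)/4}e^{O(N\log N)}\exp\Big(-\frac{N^2}2\iint\Phi_R\,dm_N\,dm_N+\frac{NR}2-\frac12\sum_iV(z_i)\Big).$$
The factor $e^{-\frac12\sum V(z_i)}$ has integral $e^{O(N)}$. So for every weakly closed set $\mathcal C$ of probability measures,
$$\limsup_{N\to\infty}\frac{\log\big(\tilde Z_{N,k}\,\mathbb P(m_N\in\mathcal C\mid k)\big)}{N^2}\le-\frac12\inf\Big\{\iint\Phi_R\,dm\,dm:\ m\in\mathcal C,\ m(\mathbb R)\ge\alpha-\tfrac1R\Big\}.$$

Let $R\to\infty$. If the infima stay bounded, near-minimisers are tight, because $V$ grows quadratically. The map $m\mapsto m(\mathbb R)$ is upper semicontinuous. By monotone convergence, the infima therefore tend to
$$\min\{\mathcal I(m):m\in\mathcal C,\ m(\mathbb R)\ge\alpha\},$$
and this minimum is attained when it is finite.

By Step 4, the minimum equals $\mathcal F$ if $\mathcal C$ is the whole space, and exceeds $\mathcal F$ if $\mu_*\notin\mathcal C$. Together with (23), this proves that $N^{-2}\log\tilde Z_{N,k}\to-\mathcal F/2$, and that $m_N\to\mu_*$ in conditional probability.

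*Normalisation.* At $\zeta=1$ we have $h_m=\sqrt{\pi/a}\,m!/(2a)^m$. Theorem 1 and Stirling's formula give
$$N^{-2}\log\big(N^{-N(N-1)/4}Z_N(1)\big)\to-\tfrac38-\tfrac14\log2a.$$
Hence $-N^{-2}\log p_{N,k}\to\frac14(\bar\ell-1-\log2a)$. Substituting (19) gives (8).

### Step 6. Every $\alpha\in(0,1)$ occurs exactly once

The map $L\mapsto\alpha$ is continuous. By Step 4, $\alpha$ determines $\mu_*$. In turn, $\mu_*$ determines $T_1,T_2,T_3$: its real density has essential supremum $\sqrt{T_1}/\pi$, and its upper domain extends from height $b\sqrt{T_2}$ to height $b\sqrt{T_3}$. The cross-ratio of $0,T_1,T_2,T_3$ determines the modulus of the rectangle, and hence $L$. So the map is injective.

As $L\to\infty$, the series for $\varphi$ shows that $\varphi(L-d)\to\coth d-1$, locally uniformly in $\operatorname{Re}d>0$. Therefore $L-\eta$ tends to the solution $d$ of $\coth d=1+c$, and $\alpha\to\coth d-c=1$.

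As $L\to0$, put $\Lambda=\pi/(2L)$. Jacobi's imaginary transformation gives
$$\varphi(y)=\Lambda\,\Theta(\Lambda y)-y/L,$$
where $\Theta=-\theta_2'/\theta_2$ with nome $e^{-\pi^2/(2L)}$. The function $\Theta$ is odd and tends to $\tan$ uniformly on a complex neighbourhood of $0$. With $x=\Lambda\eta$, the equation $\varphi(\eta)=c$ and the monotonicity of $\varphi$ give $x=O(1/\Lambda)$ and $\Lambda x\to c$. Consequently
$$\alpha+c=\frac{\Lambda^2\,\Theta''(x)}{2\big(\Lambda\Theta'(x)-2/\pi\big)}\sim\Lambda x\to c,$$
so $\alpha\to0$.

A continuous injection with these two limits is an increasing bijection onto $(0,1)$. This completes the proof of Theorem 3. ∎
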